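\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hlink}{\tilde\Lambda}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\half}{\tfrac12}
\newcommand{\dchi}{\,d\chi}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cn}{\mathbf{a}}


\title[Real Algebraic Sets in All Dimensions]
{Local Obstructions for Real Algebraic Sets\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

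\begin{document}

\begin{abstract}
Algebraically constructible functions give characteristic numbers mod 2
which vanish on every link in a real algebraic set. Five of them are
independent in dimension three, and $2^{43}-43$ in dimension four. We find
a basis of these numbers in every dimension. In dimension $n+1$ it has
$2^{g_n}-g_n$ elements, where $g_n$ is given by an explicit recursion,
$g_4=178\cdot2^{43}-177$, and $g_{n+1}\ge 2^{g_n}$. Every combination of
values is taken on a compact algebraic subset of $\R^{n+1}$. No other
pointwise operator preserving algebraic constructibility gives more.
\end{abstract}

\maketitle

Sullivan \cite{sul} showed that every link in a real algebraic set has even
euler characteristic. In dimension three Akbulut and King \cite{ak} found
four more local obstructions mod 2, and proved that the five together
characterize the compact polyhedra homeomorphic to algebraic sets. McCrory
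and Parusi\'nski \cite{mp1} derived these obstructions, and the congruences
of Coste and Kurdyka \cite{ck}, from the fact that the half-link operator
$\hlink$ preserves algebraically constructible functions. In \cite{mp2} they
combined $\hlink$ with a ring $\pol$ of polynomial operators and obtained
$2^{43}-43$ independent characteristic numbers in dimension four. Their
procedure makes sense in any dimension, but their enumeration and their
proof of independence are specific to dimension four. We know of no earlier
count in a higher dimension.

In this paper we do both in all dimensions. Define power series
$G_n(q)=\sum_{w\ge0}g_{n,w}q^w$ as follows. Start with $G_0=0$, and put
\begin{equation}\label{e:rec}
\begin{gathered}
R_n=\Big(\frac{2}{1-q}\Big)^{g_{n,0}}\prod_{w\ge1}(1-q^w)^{-g_{n,w}},\\
G_{n+1}=a_0+\sum_{j\ge1}a_jq^{j-1},\quad\text{where}\quad
R_n-G_n=\sum_{j\ge0}a_jq^j.
\end{gathered}
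\end{equation}
Write $g_n=g_{n,0}$. We prove that \emph{for sets of dimension at most $n+1$
there are exactly $2^{g_n}-g_n$ independent local characteristic numbers}
(Theorem \ref{t:main}). In dimensions $1,2,3,4$ this gives the known values
$1$, $1$, $5$, $2^{43}-43$. In dimension five it gives
\[
2^{1565704557952847}-1565704557952847,
\]
and each further dimension adds one exponential.

Section \ref{s:ops} recalls the operators and describes their action on
variables which are divisible by given powers of 2. In section \ref{s:cons}
we build the invariants of points in dimension $n+1$ from those in dimension
$n$, and we write down the characteristic numbers. It turns out that the one
polynomial $P(t)=\half(t^4-t^2)$ can replace the ring $\pol$ in every
dimension, as was shown in \cite{mp2} in dimension four.

Independence is proved in section \ref{s:ind}. As in \cite{mp2}, the
examples are wedges of simpler pieces. Those of \cite{mp2} are built one
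skeleton at a time, and are seen to be algebraic by the three-dimensional
theorem of Akbulut and King (see \cite[\S4]{mp3}). Ours are constructed by
polynomial equations, in an induction on families which depend on the signs
of several parameters.

In section \ref{s:other} we show that the list cannot be lengthened by
allowing arbitrary rational coefficients, or arbitrary pointwise operators
valid on all algebraic sets. We also extend to all dimensions the count
$2^{29}-29$ of \cite{mp2} for the link operator alone, and we show that all
the conditions can be tested in polynomial time. These are necessary
conditions. We do not claim that they are sufficient, or that there are no
obstructions of a different nature.

By a \emph{space} we mean a locally compact semialgebraic set, not
necessarily of pure dimension. The link of a point $v$ in a space $X$ is
denoted by $\lk(v,X)$; it is empty if $v$ is isolated. For semialgebraic
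topology we refer to \cite{bcr} and \cite{ck}. The ring of 2-adic integers
is denoted by $\Z_2$.

\medskip
\section{Constructible functions and arithmetic operators}\label{s:ops}

\subsection{Definitions and known results}
A function $\varphi:X\to\Q$ is \emph{constructible} if it is constant on the
cells $\sigma$ of a finite partition of $X$ into semialgebraic open cells.
Its euler integral and its half-link are
\[
\int_X\varphi\dchi=\sum_\sigma(-1)^{\dim\sigma}\varphi(\sigma),\qquad
\hlink\varphi(v)=\half\int_{X\cap S(v,\varepsilon)}\varphi\dchi,
\]
where $S(v,\varepsilon)$ is a small sphere about $v$. Both are invariant
under semialgebraic homeomorphism. We need two identities
\cite[\S1.3]{mp2}:
\begin{gather}
\int_X\hlink\varphi\dchi=0\quad\text{if $X$ is compact},\label{e:int}\\
\hlink(\varphi\circ\pi)=(\varphi-\hlink\varphi)\circ\pi
\quad\text{for the projection $\pi:X\times\R\to X$}.\label{e:slice}
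\end{gather}

On a real algebraic set the \emph{algebraically constructible} functions of
\cite{mp1} are the finite sums of signs of polynomials \cite{ps}. They form
a ring. Let $\pol\subset\Q[t]$ be the group generated by the polynomials
$2^{\lfloor k/2\rfloor}\binom tk$, $k\ge0$. It contains
$P(t)=\half(t^4-t^2)$. The following facts are due to McCrory and
Parusi\'nski \cite{mp1}, \cite[Theorems 1.1, 1.2, 4.2]{mp2}.

\begin{thm}\label{t:known}
Let $X$ be a real algebraic set of dimension at most $d$.
\begin{enumerate}
\item[(a)] If $\varphi$ is algebraically constructible on $X$, so is
$\hlink\varphi$.
\item[(b)] Every constructible function $X\to2^d\Z$ is algebraically
constructible.
\item[(c)] If $Q\in\pol$, the function $Q(\epsilon_1+\dots+\epsilon_k)$ on
$\{-1,0,1\}^k$ is given by a polynomial in the $\epsilon_i$ with integer
coefficients. Hence $Q$ preserves algebraically constructible functions.
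\end{enumerate}
\end{thm}

\subsection{Formulas and euler conditions}
A \emph{formula} $E$ is an expression built from the symbol $\one$ by sums,
products, multiplication by rational numbers, and $\hlink$. It defines a
constructible function $E_X$ on every space $X$, compatibly with restriction
to open subspaces. We omit $X$ when it is clear.

We distinguish three classes of formulas. A \emph{link formula} uses only
$+$, $-$, $\times$ and $\hlink$. A \emph{$P$-formula} may also use
substitution in $P$, and a \emph{$\pol$-formula} may use substitution in any
polynomial of $\pol$. A space is \emph{completely euler}, \emph{$P$-euler}
or \emph{$\pol$-euler} if all formulas of the corresponding class are
integer-valued on it. By Theorem \ref{t:known} algebraic sets are
$\pol$-euler. So is every space homeomorphic to an algebraic set, because
the functions $E_X$, and their integrals when $X$ is compact, are
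topological invariants \cite[A.7]{mp1}.

Let $E^*$ be the formula obtained from $E$ by replacing each $\hlink$ by
$\operatorname{I}-\hlink$. This operation preserves the three classes, and
$E^{**}_X=E_X$. By \eqref{e:slice},
\begin{equation}\label{e:star}
E_{X\times\R}=E^*_X\circ\pi .
\end{equation}
If $L=\lk(v,X)$, the local conic structure identifies a punctured
neighborhood of $v$ with $L\times\R$. Therefore
\begin{equation}\label{e:link}
(\hlink E)_X(v)=\half\int_LE^*_L\dchi .
\end{equation}
This gives the localization principle of \cite[\S2.2]{mp2}.

\begin{lem}\label{l:local}
A compact space $L$ is a link in a $\pol$-euler space if and only if $E_L$
is integer-valued and has even integral for every $\pol$-formula $E$. In
that case the open cone on $L$ is $\pol$-euler. The same holds for the other
two classes.
\end{lem}

\begin{proof}
For necessity, apply \eqref{e:star} and \eqref{e:link} to $E^*$. Conversely,
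formulas of the class are integer-valued on the punctured cone by
\eqref{e:star}. At the vertex use \eqref{e:link} and induction on the length
of the formula.
\end{proof}

\subsection{Sums of signs on orthants}
Let $s_1,s_2,\dots$ be nonzero real parameters. Put $u_i=1$ if $s_i>0$ and
$u_i=0$ if $s_i<0$, and for a finite set $I$ put $u_I=\prod_{i\in I}u_i$.
The $u_I$ are a basis of the ring $\Z[u]$ of integer-valued functions which
depend only on the signs of finitely many parameters.

Let $B\subset\Z[u]$ be the subring generated by the signs $2u_i-1$. It has
the basis $2^{|I|}u_I$. Let $B_+$ be the set of combinations of this basis
with nonnegative integer coefficients. For $w\ge0$ put
$B^w=B\cap2^w\Z[u]$. This group has the basis $2^{\max(w,|I|)}u_I$, so it is
generated as a $B$-module by the functions $2^wu_I$ with $|I|\le w$. The
ring $B$ is the model for the fan criterion of Bonnard \cite{bon}, of which
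part (c) below is an elementary case.

\begin{lem}\label{l:B}
\begin{enumerate}
\item[(a)] $B$ is stable under $\pol$.
\item[(b)] An element of $2^r\Z[u]$ which involves only $r$ parameters
belongs to $B$.
\item[(c)] A sum of signs of polynomials on $\R^r$ which is constant on each
open orthant defines an element of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Every element of $B$ is a sum of functions $\pm\prod_{i\in I}(2u_i-1)$, so
(a) follows from Theorem \ref{t:known}(c). Part (b) is clear from the bases.
For (c), evaluate at the points $(\pm a_1,\dots,\pm a_r)$ with
$0<a_r\ll\dots\ll a_1\ll1$. Each nonzero polynomial in the sum has one term
which dominates at all these points, and the sign of a term belongs to $B$.
\end{proof}

\subsection{Weighted polynomials}\label{ss:weighted}
Let $\cG$ be a set of variables, each with an integer \emph{weight}
$w(x)\ge0$. We evaluate polynomials on the lattice
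\[
\Gamma=\prod_{x\in\cG}2^{w(x)}\Z .
\]
A \emph{multi-index} is a family $p=(p_x)_{x\in\cG}$ of nonnegative integers
with finite sum $|p|$. Set
\begin{equation}\label{e:Phi}
e(p)=\sum_{w(x)=0}\lfloor p_x/2\rfloor+\sum_{w(x)>0}w(x)p_x,\qquad
\Phi_p=2^{e(p)}\prod_x\binom{x/2^{w(x)}}{p_x}.
\end{equation}
The $\Phi_p$ are a basis of $\Q[\cG]$. We have $\Phi_0=1$, and the $\Phi_p$
with $|p|=1$ are the variables. On $\Gamma$ the values of $\Phi_p$ lie in
$2^{e(p)}\Z$. Let $\cR$ be the group generated by the $\Phi_p$.

Call a vector $h=(h_x)_{x\in\cG}$ \emph{admissible} if $h_x\in B^{w(x)}$ for
all $x$, and $h_x=0$ for all but finitely many $x$. We write $\delta_x$ for
the unit vector in the direction $x$.

\begin{prop}\label{p:ring}
For $F\in\Q[\cG]$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $F\in\cR$;
\item[(ii)] $F$ is integer-valued on $\Gamma$, and for every $m$ it is
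congruent mod $2^m$ on $\Gamma$ to a polynomial built from $1$ and the
variables by $+$, $-$, $\times$ and $P$;
\item[(iii)] $F(h)\in B$ for every admissible $h$.
\end{enumerate}
In particular $\cR$ is a ring, and it is stable under $\pol$.
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\mathcal C$ be the set of functions
$\Gamma\to\Z_2$ which are uniform limits of polynomials built as in (ii). It
is a closed $\Z_2$-algebra, stable under $P$. We must show that it contains
the factors of $\Phi_p$.

Let $f\in\mathcal C$ be even-valued. Then
$f^2/2=-P(f)\sum_{j\ge0}f^{2j}$ belongs to $\mathcal C$, and it is again
even-valued. By iteration $f^{2^i}/2^{2^i-1}\in\mathcal C$. If $k$ is a sum
of distinct powers $2^i$, the exponent of 2 in $k!$ is the sum of the
numbers $2^i-1$. So $f^k/k!\in\mathcal C$ for all $k$. For $w\ge1$ the
series $\ell(T)=2^{-w}\log(1+2^wT)$ lies in $T\Z_2[[T]]$, and
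\[
\sum_{k\ge0}2^{wk}\binom{f/2^w}{k}T^k=\sum_{j\ge0}\frac{f^j}{j!}\,\ell(T)^j .
\]
Hence $2^{wk}\binom{f/2^w}k\in\mathcal C$. Taking $f=x$ settles the
variables of positive weight.

Suppose $w(x)=0$. The parity $\epsilon=\lim_jx^{2^j}\in\{0,1\}$ of $x$
belongs to $\mathcal C$, and $f=x-\epsilon$ is even-valued. Expanding
$(1+T)^f=(1+T(2+T))^{f/2}$ gives
\[
2^{\lfloor k/2\rfloor}\binom fk=\sum_{j=\lceil k/2\rceil}^k
\binom j{k-j}\,2^{j-\lceil k/2\rceil}\cdot2^j\binom{f/2}j\in\mathcal C .
\]
Since $\binom xk=\binom fk+\epsilon\binom f{k-1}$, we get
$2^{\lfloor k/2\rfloor}\binom xk\in\mathcal C$.

(ii)$\Rightarrow$(iii). If $h$ involves $r$ parameters, take $m=r$ and apply
parts (a) and (b) of Lemma \ref{l:B}.

(iii)$\Rightarrow$(i). Let $h$ be admissible, let $w\ge w(x)$, and let $I$
be a set of $w$ parameters which do not occur in $h$. If $F$ satisfies
(iii), then $B$ contains
\[
F(h+2^wu_I\delta_x)-F(h)=u_I\big(F(h+2^w\delta_x)-F(h)\big).
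\]
Comparison with the basis of $B$ shows that
$F(h+2^w\delta_x)-F(h)\in2^wB$. Let $\Delta_x$ be the difference operator of
step $2^{w(x)}$ in the variable $x$. Taking $w=w(x)$, we see that property
(iii) is preserved by $2^{-w(x)}\Delta_x$. If $w(x)=0$, the choice $w=1$
shows that it is preserved by $\Delta_x+\half\Delta_x^2$, hence by
$\half\Delta_x^2$. So $2^{-e(p)}\Delta^pF$ satisfies (iii) for every $p$,
where $\Delta^p=\prod_x\Delta_x^{p_x}$. Its value at $0$ is therefore an
integer. By Newton's interpolation formula this value is the coefficient of
$\Phi_p$ in $F$.

The last assertion follows from (iii) and Lemma \ref{l:B}(a).
\end{proof}

\begin{rem}
For $w\ge1$ the polynomials $2^{wk}\binom{x/2^w}k$ describe the effect on
signatures of Garrel's operations \cite{gar} on the $w$th power of the
fundamental ideal of a Witt ring; the case $k=2$ is due to Rost. Garrel
classifies operations by a difference operator, and so does
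\cite[\S4.1]{mp2}. For the divided powers $f^k/k!$ in Witt rings see
\cite{tot}.
\end{rem}

The next lemma says that admissible vectors separate the $\Phi_p$ as well as
Proposition \ref{p:ring} permits.

\begin{lem}\label{l:interp}
Let $p$ be a multi-index and let $c\in B^{e(p)}$. There exist finitely many
$b_j\in B$ and admissible vectors $h_j$ such that
\[
\sum_jb_j\Phi_p(h_j)=c,\qquad\sum_jb_j\Phi_{p'}(h_j)=0\quad\text{for all }
p'\ne p .
\]
If $|p|\ne1$, then in particular $\sum_jb_jh_j=0$.
\end{lem}

\begin{proof}
To an admissible $h$ associate the power series
\[
W(h)=\prod_x(1+T_x)^{h_x/2^{w(x)}}=\sum_{p'}2^{-e(p')}\Phi_{p'}(h)\,T^{p'}
\]
with coefficients in $\Z[u]$. Since $W(h+h')=W(h)W(h')$ and $W(0)=1$, the
$B$-module $\mathcal W$ generated by these series is a ring. It contains
\begin{align*}
W(2^{w(x)}u_I\delta_x)-1&=u_IT_x&&\text{if }|I|\le w(x),\\
W(2u_i\delta_x)-1-2u_iT_x&=u_iT_x^2&&\text{if }w(x)=0.
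\end{align*}
The first line includes $T_x$ itself. Multiplying these elements, we find
$u_IT^p\in\mathcal W$ whenever $|I|\le e(p)$. The functions $2^{e(p)}u_I$
with $|I|\le e(p)$ generate $B^{e(p)}$ over $B$. So
$2^{-e(p)}c\,T^p\in\mathcal W$, which is the assertion.
\end{proof}

\medskip
\section{Construction of local invariants in all dimensions}\label{s:cons}

\subsection{A recursive construction}
We define sets $\cG_n$ of weighted variables, called \emph{generators}, and
we attach a formula to each generator. Every polynomial in $\Q[\cG_n]$ then
becomes a formula too. The lattice and the ring of section
\ref{ss:weighted} for $\cG_n$ are denoted by $\Gamma_n$ and $\cR_n$.

Let $\cG_0=\emptyset$. Given $\cG_n$, let $\cN_n$ be the set of
multi-indices $p$ on $\cG_n$ with $|p|\ne1$. Note that $0\in\cN_n$. Put
\begin{equation}\label{e:gen}
\cG_{n+1}=\{x_p\ |\ p\in\cN_n\},\qquad x_p=\hlink(\Phi_p^*),\qquad
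w(x_p)=\max(e(p)-1,0).
\end{equation}
By \eqref{e:link},
\begin{equation}\label{e:value}
x_p(v)=\half\int_{\lk(v,X)}\Phi_p\dchi ,
\end{equation}
where $\Phi_p$ is computed on the link itself. The vector
$(x(v))_{x\in\cG_n}$ is the \emph{$n$-type} of the point $v$. The type of an
isolated point is $0$.

\begin{prop}\label{p:normal}
For every formula $E$ and every $n$ there is $F\in\Q[\cG_n]$ such that
$E_X=F_X$ for all spaces $X$ of dimension at most $n$. If $E$ is a
$\pol$-formula, we can take $F\in\cR_n$.
\end{prop}

\begin{proof}
For $n=0$ we have $\hlink=0$, and the claim is clear. Assume it for $n-1$,
and argue by induction on the length of $E$. The arithmetic operations are
covered by the last assertion of Proposition \ref{p:ring}. Suppose
$E=\hlink E'$. Links in $X$ have dimension at most $n-1$, so on all of them
$E'^*=\sum c_p\Phi_p$, a fixed finite sum over multi-indices on $\cG_{n-1}$.
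The $c_p$ are integers if $E$ is a $\pol$-formula. The $\Phi_p$ with $|p|=1$
are generators, and their integrals vanish by \eqref{e:int}. Now
\eqref{e:link} and \eqref{e:value} give
$E=\sum_{p\in\cN_{n-1}}c_px_p$ on $X$.
\end{proof}

\begin{prop}\label{p:approx}
The $n$-type of every point of a $P$-euler space lies in $\Gamma_n$. For
every $F\in\cR_n$ and $m\ge0$ there is a $P$-formula $E$ such that
$F_X\equiv E_X\pmod{2^m}$ for all $P$-euler spaces $X$.
\end{prop}

\begin{proof}
For $n=0$ we have $\cR_0=\Z$ and there is nothing to prove. Assume both
statements for $n-1$, and let $p\in\cN_{n-1}$. Choose a $P$-formula $E'$
congruent to $\Phi_p$ mod $2^{m+1}$ on $P$-euler spaces. If $X$ is $P$-euler
and $L=\lk(v,X)$, then $L$ is $P$-euler and $\int_LE'\dchi$ is even, by
Lemma \ref{l:local}. So $\int_L\Phi_p\dchi$ is even. It is also divisible by
$2^{e(p)}$, since the $(n-1)$-types of the points of $L$ lie in
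$\Gamma_{n-1}$. Thus
\[
x_p(v)\in2^{w(x_p)}\Z,\qquad x_p(v)\equiv(\hlink E'^*)(v)\pmod{2^m}.
\]
This proves the first statement, and the second one for generators.

For general $F$, choose $F'\equiv F\pmod{2^m}$ as in Proposition
\ref{p:ring}(ii). The denominators of $F'$ are powers of 2. So its value mod
$2^m$ is unchanged if each generator in it is replaced by a $P$-formula
congruent to it modulo a sufficiently high power of 2. This substitution
gives $E$.
\end{proof}

\begin{cor}\label{c:P}
For a space $X$ of dimension at most $n$ the following are equivalent: $X$
is $\pol$-euler; $X$ is $P$-euler; the $n$-types of all points of $X$ lie in
$\Gamma_n$.
\end{cor}

\begin{proof}
The first condition trivially implies the second. The second implies the
third by Proposition \ref{p:approx}, and the third implies the first by
Proposition \ref{p:normal}.
\end{proof}

\subsection{Characteristic numbers of links}
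Consider the compact $\pol$-euler spaces $L$ of dimension at most $n$. A
\emph{characteristic number} is a function
\[
L\longmapsto\int_LE\dchi\pmod 2
\]
on this class of spaces, where $E$ is a $\pol$-formula. These functions form
a vector space $\mathcal A_n$ over $\Z/2$. The main result of \cite{mp2}
(Theorem 4.7 and \S4.3) is that $\dim\mathcal A_3=2^{43}-43$.

For each set $J$ of generators of weight zero in $\cG_n$ with $|J|\ne1$, put
\begin{equation}\label{e:char}
\cn_J(L)=\int_L\prod_{x\in J}x\dchi\pmod2 .
\end{equation}
In particular $\cn_\emptyset(L)=\chi(L)$ mod 2. We will see in section
\ref{ss:count} that $\cG_n$ has exactly $g_n$ elements of weight zero, so
there are $2^{g_n}-g_n$ such sets $J$.

\begin{thm}\label{t:span}
The numbers $\cn_J$ belong to $\mathcal A_n$ and span it. A compact space
$L$ of dimension at most $n$ is a link in a $\pol$-euler space if and only
if $L$ is $\pol$-euler and all $\cn_J(L)$ vanish. These conditions hold for
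every link in a space of dimension at most $n+1$ which is homeomorphic to a
real algebraic set.
\end{thm}

\begin{proof}
The integrands in \eqref{e:char} are exactly the $\Phi_p$ with $p\in\cN_n$
and $e(p)=0$. By Proposition \ref{p:approx} with $m=1$, the $\cn_J$ belong
to $\mathcal A_n$. By Proposition \ref{p:normal}, a $\pol$-formula is an
integer combination of the $\Phi_p$, with coefficients independent of $L$.
The terms with $|p|=1$ have integral zero by \eqref{e:int}, and the terms
with $e(p)>0$ are even-valued. So the $\cn_J$ span. The rest follows from
Lemma \ref{l:local}.
\end{proof}

\subsection{The number of invariants}\label{ss:count}
The series of \eqref{e:rec} are
\[
G_n=\sum_{x\in\cG_n}q^{w(x)},\qquad R_n=\sum_pq^{e(p)},
\]
where $p$ runs over all multi-indices on $\cG_n$. Indeed, the sum over $p$
factors over the variables. A variable of weight zero contributes
$\sum_kq^{\lfloor k/2\rfloor}=2/(1-q)$, and one of weight $w>0$ contributes
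$1/(1-q^w)$. Subtracting $G_n$ removes the multi-indices with $|p|=1$, and
the passage to $G_{n+1}$ is the rule \eqref{e:gen}. By induction all
coefficients are finite. The first cases are
\[
\begin{array}{c|l|l}
n&G_n&R_n\\ \hline
0&0&1\\
1&1&2/(1-q)\\
2&3+2q/(1-q)&8+40q+136q^2+\cdots\\
3&43+134q+\cdots&2^{43}(1+177q+\cdots)
\end{array}
\]
and the last line gives
\[
g_4=(2^{43}-43)+(177\cdot2^{43}-134)=178\cdot2^{43}-177 .
\]

For example, the only element of $\cG_1$ is half the valence of a point of a
graph. The elements of $\cG_2$, at a point whose link is a graph $L$ with
vertices of valences $d_i$, are
\[
\half\chi(L)\qquad\text{and}\qquad
2^{\lfloor k/2\rfloor-1}\sum_i\binom{d_i/2}k,\quad k\ge2 .
\]
Three of them have weight zero, which accounts for the $2^3-3=5$
obstructions in dimension three.

\begin{prop}\label{p:growth}
For all $n$ we have $2^{g_n}\le g_{n+1}\le(1+g_n^2)\,2^{g_n}$.
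\end{prop}

\begin{proof}
Put $\gamma_n=g_{n,0}+g_{n,1}$. By \eqref{e:rec},
\[
g_{n+1}=2^{g_n}+(2^{g_n}-1)\gamma_n ,
\]
so it remains to prove $\gamma_n\le g_n^2$. This is clear for $n\le2$. Say
that $A\ge1$ \emph{bounds} $G_n$ if $\gamma_n\le A$ and $g_{n,w}\le A^w$ for
$w\ge2$. In that case, coefficient by coefficient,
\[
2^{-g_n}R_n\le\prod_{w\ge1}(1-A^wq^w)^{-1}\le\sum_{j\ge0}(2A)^jq^j .
\]
Hence $\gamma_{n+1}\le2^{g_n}(1+2A+4A^2)$ and
$g_{n+1,w}\le2^{g_n}(2A)^{w+1}$ for $w\ge2$. So $2^{g_n+3}A^2$ bounds
$G_{n+1}$. Now $5$ bounds $G_2$, so $1600<43^2$ bounds $G_3$. If $n\ge3$ and
$g_n^2$ bounds $G_n$, then $G_{n+1}$ is bounded by
$8g_n^42^{g_n}\le2^{2g_n}\le g_{n+1}^2$.
\end{proof}

\medskip
\section{Independence of invariants. Algebraic examples}\label{s:ind}

In this section we show that, on real algebraic sets, the integrals of the
$\Phi_p$ and the values of the generators satisfy no congruences beyond
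those already found.

\begin{thm}\label{t:real}
Let $n\ge0$ and $M\ge1$.
\begin{enumerate}
\item[(a)] Let $S\subset\cN_n$ be finite, and let $c_p\in2^{e(p)}\Z$ for
$p\in S$. There is a compact algebraic set $L\subset\R^{n+1}$ of dimension
at most $n$ with $\int_L\Phi_p\dchi\equiv c_p\pmod M$ for all $p\in S$.
\item[(b)] Let $S\subset\cG_n$ be finite, and let $h\in\Gamma_n$. There is a
point $v$ of a compact algebraic subset of $\R^{n+1}$ of dimension at most
$n$ with $x(v)\equiv h_x\pmod M$ for all $x\in S$.
\end{enumerate}
\end{thm}

In (a) take $M=2$ and $S=\{p\in\cN_n\ |\ e(p)=0\}$. Together with Theorem
\ref{t:span} this gives our main result.

\begin{thm}\label{t:main}
For every $n\ge0$ the numbers $\cn_J$ are a basis of $\mathcal A_n$, and
\[
\dim\mathcal A_n=2^{g_n}-g_n .
\]
Any prescribed values of the $\cn_J$ are taken on a compact real algebraic
set $L\subset\R^{n+1}$ of dimension at most $n$.
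\end{thm}

The suspension of such an $L$, with its two vertices removed, is
homeomorphic to the algebraic set $L\times\R$. At the vertices exactly the
prescribed obstructions are nonzero. So none of the conditions of Theorem
\ref{t:span} can be omitted. It also follows that the group $\mathcal V_n$
of compact algebraic sets of dimension at most $n$ modulo links, introduced
in \cite[\S4]{mp3}, has dimension at least $2^{g_n}-g_n$ over $\Z/2$.

\subsection{Plan of the construction}
Let $U=(\R\setminus0)^r$ be the space of finitely many of the parameters
$s_i$. A \emph{family} in $\R^k$ is the zero set $\cX$ of a polynomial in
$U\times\R^k$ whose projection to $U$ is semialgebraically trivial over each
orthant. Its fibres $X_s$ are algebraic subsets of $\R^k$. An integer-valued
invariant of the fibres, such as $\int_{X_s}\Phi_p\dchi$, is an element of
$\Z[u]$. We may add parameters on which a family does not depend, and we may
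fix the values of some parameters.

A family is \emph{compact} if its fibres are compact. It is \emph{narrow} if
the first coordinate $z_1$ of $\R^k$ is bounded on $\cX$. Let
$\widehat X_s=X_s\cup\{\infty\}$ be the one-point compactification, where
$\infty$ is an isolated point if $X_s$ is compact. For a narrow family, let
$\tau(\cX)$ be the $n$-type of $\infty$ in $\widehat X_s$, regarded as a
function of $s$.

We prove the following statements, for all $M\ge1$. In both of them the
family lies in $\R^{n+1}$ and its fibres have dimension at most $n$.

\smallskip
\begin{enumerate}
\item[($\mathrm I_n$)] Let $S\subset\cN_n$ be finite, and let
$c_p\in B^{e(p)}$ for $p\in S$. There is a compact family with fibres $L_s$
such that $\int_{L_s}\Phi_p\dchi\equiv c_p(s)\pmod M$ for all $p\in S$ and
all $s$.
\item[($\mathrm T_n$)] Let $S\subset\cG_n$ be finite, and let $h$ be
admissible. There is a narrow family $\cX$ such that
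$\tau(\cX)_x\equiv h_x\pmod M$ for all $x\in S$.
\end{enumerate}
\smallskip

Step 1 provides three operations on families and proves ($\mathrm I_0$). For
$n\ge1$, step 2 deduces ($\mathrm T_n$) from ($\mathrm I_{n-1}$), and step 3
deduces ($\mathrm I_n$) from ($\mathrm T_n$). Theorem \ref{t:real} follows
by taking constant $c_p$ and $h$, and a single fibre $L_s$ or
$\widehat X_s$. (Part (b) is trivial for $n=0$.) Parameters are needed in
the induction because step 2 uses up one of them.

\subsection{Step 1. Operations on families}

\begin{lem}\label{l:fam}
\begin{enumerate}
\item[(a)] After multiplication of its fibres by a positive regular function
of $s$, a compact family lies in the unit ball. In particular it becomes
narrow.
\item[(b)] Let $\cX_j$ be finitely many narrow families in $\R^k$, and let
$b_j\in B_+$. There is a narrow family $\sum b_j\cX_j$ in $\R^k$ whose fibre
over $s$ is a topological disjoint union of $b_j(s)$ copies of $X_{j,s}$ for
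each $j$.
\item[(c)] If $\cX$ is a narrow family in $\R^k$, there is a compact family
$\widehat\cX$ in $\R^k$ with fibres $\widehat X_s$, in which the points
$\infty$ form the section $U\times\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By triviality, the maximum of $|z|$ on the fibre (zero if the fibre is
empty) is a continuous semialgebraic function on $U$. Identify $U$ with the
closed set $\{s_is_i'=1\}\subset\R^{2r}$. By \cite[Proposition 2.6.2]{bcr}
the function is bounded by $C(1+\sum_i(s_i^2+s_i^{-2}))^N$ for some $C,N>0$.
Divide by this bound.

(b) For a sum, translate the families into disjoint closed slabs in the
direction $z_1$ and take their union. It remains to construct $2u_i\cX$.
Translate $\cX$ so that $1\le z_1\le C$ on it, and take its inverse image
under
\[
(s,z)\longmapsto\Big(s,\ \frac{1+s_i^2}{s_i}\,z_1^2,\ z_2,\dots,z_k\Big).
\]
This is the zero set of a polynomial, and $z_1^2\le C$ on it. It is empty
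where $s_i<0$. Where $s_i>0$ it consists of two copies of $\cX$, one in
$z_1>0$ and one in $z_1<0$.

(c) Translate $\cX$ into $z_1\ge1$, apply the inversion $z\mapsto z/|z|^2$,
and add the origin to each fibre. If the translate is defined by $F(s,z)$,
of degree $d$ in $z$, the new set is defined by the polynomial
$|z|^{2d+2}F(s,z/|z|^2)$; compare \cite[Proposition 3.5.3]{bcr}. A
trivialization of $\cX$ over an orthant, and its inverse, commute with the
projection and carry compact sets to compact sets. So both extend
continuously to the added section.
\end{proof}

Modulo any positive integer, every element of $B$ is congruent to an element
of $B_+$. Since $\cN_0=\{0\}$ and $\int\Phi_0\dchi$ counts the points of a
finite set, ($\mathrm I_0$) follows from (b), applied to a point in $\R$.

By (c) the spaces $\widehat X_s$ are algebraic, so $\tau(\cX)$ takes values
in $\Gamma_n$. The link at infinity of a disjoint union is the disjoint
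union of the links at infinity. Thus \eqref{e:value} gives
\begin{equation}\label{e:additive}
\tau\Big(\sum b_j\cX_j\Big)=\sum b_j\,\tau(\cX_j).
\end{equation}

\subsection{Step 2. Cones with a prescribed type}
Let $n\ge1$, assume ($\mathrm I_{n-1}$), and let $S,h,M$ be as in
($\mathrm T_n$). Choose a parameter $t$ which does not occur in $h$, and let
$u_t$ be the characteristic function of $t>0$. We write $s$ for the other
parameters. For $x_p\in S$ put
\[
c_p=2u_th_{x_p}-\Phi_p(0).
\]
We have $c_p\in B^{e(p)}$. Indeed $w(x_p)+1\ge e(p)$, and $\Phi_p(0)$ is
zero unless $p=0$, in which case $\Phi_p(0)=1$ and $e(p)=0$. By
($\mathrm I_{n-1}$) there is a compact family $L_{s,t}\subset\R^n$, with
fibres of dimension at most $n-1$, which realizes the $c_p$ mod $2M$. By
Lemma \ref{l:fam}(a), followed by a translation and another rescaling, we
may assume that
\begin{equation}\label{e:small}
0<|y|<\frac1{1+t^2}\qquad\text{for }y\in L_{s,t}.
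\end{equation}

Let $S^n$ be the unit sphere in $\R^n\times\R$, and let
$\sigma(y)=(2y,1-|y|^2)/(1+|y|^2)$ be inverse stereographic projection. Put
\[
K_{s,t}=\sigma(L_{s,t})\cup\{(0,-1)\}\subset S^n .
\]
The added point is isolated, so
\begin{equation}\label{e:K}
\int_{K_{s,t}}\Phi_p\dchi\equiv2u_th_{x_p}(s)\pmod{2M}.
\end{equation}
If $F(s,t,y)$ defines $L_{s,t}$ and has degree $d$ in $y$, then $K_{s,t}$ is
the set of points $\xi=(\xi',\xi'')$ of $S^n$ where the polynomial
\[
H(s,t,\xi)=(1+\xi'')^{d+1}F\big(s,t,\xi'/(1+\xi'')\big)
\]
vanishes. Now define
\[
X_s=\{0\}\cup\{t\xi\ |\ t\ne0,\ \xi\in K_{s,t}\}\subset\R^{n+1}.
\]

These sets are cut out by one polynomial in $(s,z)$. For the product
$H(s,t,z/t)\,H(s,-t,-z/t)$ is even in $t$, so it equals $Q(s,t^2,z)$, where
$Q$ is polynomial in $s,z$ and a Laurent polynomial in its middle argument.
For large $N$ the function $|z|^{2N}Q(s,|z|^2,z)$ is a polynomial which
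vanishes at $z=0$. At $z\ne0$ it vanishes exactly when $z/t\in K_{s,t}$ for
one of the values $t=\pm|z|$, that is, when $z\in X_s$.

By \eqref{e:small}, the first $n$ coordinates of every point of $X_s$ are
bounded by 1. Also $\sigma(L_{s,t})$ lies in the open upper hemisphere and
misses the pole $(0,1)$. So the union of all the sets $K_{s,t}$ contains no
antipodal pair. The double covering $(t,\xi)\mapsto t\xi$ of
$\R^{n+1}\setminus0$ therefore maps the total space of the $K_{s,t}$
homeomorphically onto the total space of the $X_s\setminus0$.

Fix an orthant $O$ of the parameters $s$, and let $K_+$ and $K_-$ be the
fibres over $O\times\{t>0\}$ and $O\times\{t<0\}$. The trivializations over
these two orthants identify the total space of the $X_s$ over $O$ with the
product of $O$ and the open cone on $K_+\sqcup K_-$. The identification is a
homeomorphism at the vertex too, because $|t\xi|=|t|$.

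So the $X_s$ form a narrow family $\cX$, with fibres of dimension at most
$n$ and with link $K_+\sqcup K_-$ at infinity. By \eqref{e:value} and
\eqref{e:K},
\[
\tau(\cX)_{x_p}=\half\Big(\int_{K_+}\Phi_p\dchi+\int_{K_-}\Phi_p\dchi\Big)
\equiv h_{x_p}\pmod M .
\]
This proves ($\mathrm T_n$).

\subsection{Step 3. Wedges with prescribed integrals}
Assume ($\mathrm T_n$), and fix $M$ and a finite set $S\subset\cN_n$. Let
\[
\mathcal H\subset(\Z[u]/M\Z[u])^S
\]
be the set of vectors $(\int_{L_s}\Phi_p\dchi)_{p\in S}$ of compact families
in $\R^{n+1}$ with fibres of dimension at most $n$. By parts (a) and (b) of
Lemma \ref{l:fam}, $\mathcal H$ is closed under addition and under
multiplication by $B_+$. As we work mod $M$, it is a $B$-module.

For a vector $h$ with $h_x\in2^{w(x)}\Z[u]$, let $\nu(h)$ be the class of
$(\Phi_p(h))_{p\in S}$ mod $M$. Let $S'\subset\cG_n$ be the finite set of
variables occurring in these $\Phi_p$, and let $M'$ be $M$ times a common
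denominator of their coefficients. Then $\nu(h)$ depends only on the $h_x$
mod $M'$ for $x\in S'$. The family consisting of one point shows that
$\nu(0)\in\mathcal H$.

Let $\cX$ be a narrow family in $\R^{n+1}$ with fibres of dimension at most
$n$, and let $\mu(\cX)$ be the class of $(\int_{X_s}\Phi_p\dchi)_{p\in S}$.
Separating the point $\infty$ in the integrals over $\widehat X_s$, we get
from Lemma \ref{l:fam}(c) that
\begin{equation}\label{e:inH}
\nu(\tau(\cX))+\mu(\cX)\in\mathcal H .
\end{equation}
Like $\tau$, the vector $\mu$ is additive in the sense of
\eqref{e:additive}.

Now let $p\in S$ and $c\in B^{e(p)}$. Take $b_j$ and $h_j$ from Lemma
\ref{l:interp}. Since $|p|\ne1$, we have $\sum b_jh_j=0$. By ($\mathrm T_n$)
there are narrow families $\cX_j$ with $\tau(\cX_j)\equiv h_j\pmod{M'}$ on
$S'$. Choose $b_j'\in B_+$ congruent to $b_j$ mod $M'$, and put
$\cX=\sum b_j'\cX_j$. The fibres of $\widehat\cX$ are wedges of copies of
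the $\widehat X_{j,s}$, joined at $\infty$. By \eqref{e:additive},
$\tau(\cX)\equiv0\pmod{M'}$ on $S'$. Applying \eqref{e:inH} to the $\cX_j$
and to $\cX$, we find that $\mathcal H$ contains
\[
\sum_jb_j\big(\nu(h_j)+\mu(\cX_j)\big)
-\Big(\nu(0)+\sum_jb_j\mu(\cX_j)\Big)+\nu(0)=\sum_jb_j\nu(h_j).
\]
By Lemma \ref{l:interp} this vector has the entry $c$ in position $p$ and
zeros elsewhere. Adding such vectors proves ($\mathrm I_n$). The proofs of
Theorems \ref{t:real} and \ref{t:main} are complete.

\medskip
\section{Other choices of operators}\label{s:other}

\subsection{Formulas with rational coefficients}
One might hope for new obstructions from a formula which is integer-valued
on algebraic sets although the steps of its construction are not. There are
none.

\begin{thm}\label{t:rational}
The polynomial $F$ of Proposition \ref{p:normal} is unique. If a formula is
integer-valued on all real algebraic sets of dimension at most $n$, then it
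is integer-valued on all $\pol$-euler spaces of dimension at most $n$.
\end{thm}

\begin{proof}
Let $F\in\Q[\cG_n]$ be integer-valued on algebraic sets of dimension at most
$n$. For $h\in\Gamma_n$, the class of $F(h)$ in $\Q/\Z$ depends only on
finitely many coordinates of $h$ modulo some $M$. By Theorem
\ref{t:real}(b), $F$ is integer-valued on $\Gamma_n$. The second assertion
now follows from Corollary \ref{c:P}. If $F$ vanishes on these algebraic
sets, the same argument applies to $F/N$ for every $N$. So $F$ vanishes on
$\Gamma_n$, and $F=0$.
\end{proof}

\subsection{Arbitrary pointwise operators}
The classification of operators in \cite[\S4.1]{mp2} concerns polynomials
which preserve all algebraically constructible functions. We now drop both
restrictions. The operator may be any function, and it is applied only to
given formulas.

\begin{thm}\label{t:pointwise}
Let $E_1,\dots,E_l$ be formulas, let $f:\Q^l\to\Z$ be any function, and put
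$\Psi=f(E_1,\dots,E_l)$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Psi$ is algebraically constructible on every real algebraic
set;
\item[(ii)] for all $n$ and $m$ there is a $P$-formula which is congruent to
$\Psi$ mod $2^m$ on every real algebraic set of dimension at most $n$.
\end{enumerate}
\end{thm}

\begin{proof}
If (ii) holds, take $m=n$ and apply Theorem \ref{t:known}.

Assume (i), and fix $n\ge1$. By Proposition \ref{p:normal}, on spaces of
dimension at most $n$ the value of $\Psi$ is a function $\varphi$ of the
values of a finite set $\cG\subset\cG_n$ of generators. We keep only these
coordinates of a type, and we let $\Gamma$ be the lattice of $\cG$. Let
$\Sigma\subset\Gamma$ be the set of types of points of algebraic sets of
dimension at most $n$.

For every narrow family $\cX$ with fibres of dimension at most $n$, in any
$\R^k$, we claim that
\begin{equation}\label{e:inB}
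\varphi(\tau(\cX))\in B .
\end{equation}
We may assume that the number $r$ of parameters is even. The equation of
$\widehat\cX$ defines an algebraic set $Z\subset\R^r\times\R^k$ which
contains $\R^r\times\{0\}$. Over an orthant $Z$ is a product
$\R^r\times\widehat X_s$. Applying \eqref{e:star} $r$ times, we get
$\Psi_Z(s,0)=\varphi(\tau(\cX)(s))$. So the claim follows from (i) and Lemma
\ref{l:B}(c).

Every element of $\Sigma$ is $\tau(\cX)$ for a narrow family without
parameters. To see this, send the given point to infinity by an inversion,
add the center of the inversion as in Lemma \ref{l:fam}(c), and place the
resulting algebraic set in the hyperplane $z_1=0$ of a larger space. By
\eqref{e:additive}, $\Sigma$ is closed under addition. By Theorem
\ref{t:real}(b) it maps onto $\Gamma/M\Gamma$ for every $M$. Since $\Gamma$
has finite rank, $\Sigma-\Sigma=\Gamma$.

For $a,b\in\Sigma$, Lemma \ref{l:fam}(b) gives a narrow family of type
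$a+2^mu_1\cdots u_m\,b$. Then \eqref{e:inB} says that
$\varphi(a+2^mb)\equiv\varphi(a)\pmod{2^m}$. If $a,a'\in\Sigma$ are
congruent mod $2^m\Gamma$, then $a+2^mb=a'+2^mb'$ for some $b,b'\in\Sigma$,
and so $\varphi(a)\equiv\varphi(a')\pmod{2^m}$. Thus $\varphi|_\Sigma$
extends to a function $\bar\varphi:\Gamma\to\Z_2$ which respects congruences
in the same way.

Let $h$ be an admissible vector involving $r$ parameters. By ($\mathrm T_n$)
there is a narrow family with $\tau(\cX)\equiv h\pmod{2^r\Gamma}$, and we
can fix the values of all its other parameters. By \eqref{e:inB} and Lemma
\ref{l:B}(b), $\bar\varphi(h)\in B\otimes\Z_2$. The difference argument in
the proof of Proposition \ref{p:ring} applies to any function with this
property, and gives $\Delta^p\bar\varphi(0)\in2^{e(p)}\Z_2$. By Newton's
formula, $\bar\varphi=\sum n_p\Phi_p$ with $n_p\in\Z_2$ at the points of
$\Gamma$ with nonnegative coordinates.

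Modulo $2^m$ only the finitely many terms with $e(p)<m$ remain, and their
coefficients can be replaced by integers. So $\bar\varphi$ is congruent mod
$2^m$ to an element of $\cR_n$ at these points, and by continuity on all of
$\Gamma$. Proposition \ref{p:approx} gives (ii).
\end{proof}

\subsection{The link operator alone}
Let $v_2$ be the 2-adic valuation. Define $G_n'=\sum_w g'_{n,w}q^w$ and
$g_n'=g'_{n,0}$ by the recursion \eqref{e:rec}, with $R_n$ replaced by
\[
R_n'=\prod_{w\ge0}\Big(\sum_{k\ge0}q^{wk+v_2(k!)}\Big)^{g'_{n,w}}.
\]
One finds $G_2'=3+2q^2+\cdots$, $R_2'=8+24q+40q^2+\cdots$,
$G_3'=29+38q+\cdots$, and $g_4'=68\cdot2^{29}-67$. The case $n=3$ of the
next theorem is the count $2^{29}-29$ of \cite[\S\S2--3]{mp2}.

\begin{thm}\label{t:linkonly}
On the compact completely euler spaces of dimension at most $n$, the
integrals mod $2$ of link formulas form a vector space of dimension
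$2^{g_n'}-g_n'$.
\end{thm}

\begin{proof}
Replace \eqref{e:Phi} by
\[
e'(p)=\sum_x\big(w(x)p_x+v_2(p_x!)\big),\qquad
\Phi_p'=\prod_x\prod_{0\le j<p_x}\big(x-j2^{w(x)}\big),
\]
and define $\cG_n'$, $\cN_n'$, $\Gamma_n'$ as before. The $\Phi_p'$ are a
basis of $\Z[\cG_n']$, and $\Phi_p'$ is an odd multiple of
$2^{e'(p)}\prod_x\binom{x/2^{w(x)}}{p_x}$. All generators are now link
formulas, so they are integer-valued on completely euler spaces. By
\eqref{e:value} and induction on $n$, the types of points of such spaces lie
in $\Gamma_n'$. The proof of Proposition \ref{p:normal} writes every link
formula as an element of $\Z[\cG_n']$. As in Theorem \ref{t:span}, the
vector space is therefore spanned by the integrals of the $2^{g_n'}-g_n'$
polynomials $\Phi_p'$ with $p\in\cN_n'$ and $e'(p)=0$.

For independence we show that any finitely many values $c_p\in2^{e'(p)}\Z$,
$p\in\cN_n'$, are realized modulo any power $M$ of 2 by a compact completely
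euler space of dimension at most $n$. This is clear for $n=0$. Assume it for
$n-1$, and let $h\in\Gamma_n'$. Choose $L$ with
$\int_L\Phi_p'\dchi\equiv2h_{x_p}\pmod{2M}$ for $p$ in a given finite subset
of $\cN'_{n-1}$, enlarged to contain all $p$ with $e'(p)=0$. Every link
formula then has even integral on $L$, and on any disjoint union of such
spaces. By Lemma \ref{l:local}, a disjoint union of open cones on such
spaces has a completely euler one-point compactification. The cone on $L$
has type $h$ at infinity, mod $M$ in the given coordinates.

Step 3 now applies to these cones, with no parameters, with $B$ replaced by
$\Z$, and with $M'=M$. The proof of Lemma \ref{l:interp} gives
$T^p\in\mathcal W$, so we realize an odd multiple of $2^{e'(p)}$ in position
$p$ and zeros elsewhere. Odd numbers are invertible mod $M$, and the claim
follows.
\end{proof}

\subsection{Testing the conditions}
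In spite of Proposition \ref{p:growth}, it is easy to check all the
conditions on a given space. The reason is that a single arithmetic operator
suffices.

\begin{prop}
Given the list of simplices of a finite simplicial complex, of any
dimension, one can decide in polynomial time whether its polyhedron $X$ is
$\pol$-euler.
\end{prop}

\begin{proof}
Let $N$ be the number of simplices and $d$ the dimension. Identify $\Z^N$
with the integer-valued functions constant on open simplices. Let
$\mathcal I$ be the ideal of functions divisible by $2^{\dim\sigma}$ on each
open simplex $\sigma$; compare \cite[Proposition 1.3]{mp2}. Its index is at
most $2^{dN}$. It is stable under $\hlink$, because
$\hlink\one_\sigma=\half(\one_\sigma-(-1)^{\dim\sigma}\one_{\bar\sigma})$,
and under $P$, because $P(a)$ is a multiple of $a$ for every integer $a$.
Moreover $P(a+b)-P(a)-P(b)$ is a polynomial with integer coefficients. So a
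subring of $\Z^N$ is stable under $P$ as soon as it contains $P(a)$ for all
$a$ in a set of additive generators.

Start with $A=\Z\one_X+\mathcal I$. Compute a basis of $A$, adjoin
$\hlink a$, $P(a)$ and $ab$ for all basis elements $a,b$, and repeat. If $X$
is $\pol$-euler, all these functions lie in the sum of $\mathcal I$ and the
ring of $P$-formulas on $X$, so they are integer-valued. If no fractional
value appears, the process stops after at most $dN$ enlargements. The final
group contains all $P$-formulas, and $X$ is $\pol$-euler by Corollary
\ref{c:P}. Each round is a Hermite normal form computation for a lattice
containing $2^d\Z^N$, so it takes polynomial time.
\end{proof}

\end{document}
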